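\documentclass[a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[parfill]{parskip}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\calS}{\mathcal{S}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Xred}{X_{\mathrm{red}}}
\newcommand{\Xlin}{X_{(1,d-1)}}
\DeclareMathOperator{\codim}{codim}
\newcommand{\exampleend}{\,\hfill$\spadesuit$}
\newcommand{\remarkend}{\,\hfill$\clubsuit$}

\begin{document}
\title{On the strength of general polynomials: a proof by reflection}
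\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The strength of a form is the least number of reducible forms that add up to it. Its slice rank is the least such number when every summand must have a linear factor. The two agree for general forms, because each secant variety of the variety of reducible forms has the same dimension as the corresponding secant variety of the variety of forms with a linear factor. Bik and Oneto proved this in degrees at most $7$ and in degree $9$, and with Ballico and Ventura they extended it to all degrees in characteristic zero. We give a short proof, by hand, for all degrees and all characteristics. A reflection turns the relevant parameter count into a sum over the lattice points of a box, and the signs of the summands can be read off directly.
\end{abstract}
\maketitle

\section{Introduction and main results}

Let $\Bbbk$ be an algebraically closed field of any characteristic, let $\calS=\Bbbk[x_0,\ldots,x_n]$, and write $\calS_d$ for the space of forms of degree $d\geq2$. A \textit{strength decomposition} of $f\in\calS_d$ is an identity
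\begin{equation}\label{eq:decomposition}
f=g_1h_1+\ldots+g_rh_r
\end{equation}
in which all factors are forms of positive degree. It is a \textit{slice decomposition} if the $g_i$ are linear. The least possible values of $r$ are the \textit{strength} and the \textit{slice rank} of $f$, respectively. Strength was introduced, with a shift by one, in Ananyan and Hochster's solution of Stillman's conjecture \cite{AH}. The slice rank is the least codimension in $\bbP^n$ of a linear space on which $f$ vanishes, and its value for general $f$ is classical; see \cite{DM}.

To compare the two notions, let $\Xred\subseteq\bbP(\calS_d)$ be the variety of reducible forms and let $\Xlin\subseteq\Xred$ consist of the forms with a linear factor. Their $r$-th secant varieties $\sigma_r(\Xred)$ and $\sigma_r(\Xlin)$ are the closures of the loci of strength $\leq r$ and of slice rank $\leq r$. Catalisano, Geramita, Gimigliano, Harbourne, Migliore, Nagel and Shin proposed the following.

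\begin{conjecture}[{\cite[Remark 7.7]{C+}}]\label{conj:dim}
For all $d\geq2$ and $n,r\geq1$, we have $\dim\sigma_r(\Xred)=\dim\sigma_r(\Xlin)$.
\end{conjecture}

Following work of Szab\'o \cite{Sz} and of Carlini, Chiantini and Geramita \cite{CCG} on complete intersections in general hypersurfaces, the conjecture was established in three stages.
\begin{enumerate}
\item The case $2r\leq n+1$ is \cite[Theorem 7.4]{C+}.
\item The cases $d\leq7$ and $d=9$ are the main theorem of Bik and Oneto \cite{BO}. Their proof combines instances of a weak form of Fr\"oberg's conjecture with asymptotic estimates and a computer verification.
\item Ballico, Bik, Oneto and Ventura \cite{BBOV} settled $d\geq5$ in characteristic zero. They bound the dimension of each component of $\sigma_r(\Xred)$ using the Hilbert scheme of complete intersections, and then optimize the bound over the degrees of the $g_i$. First they lower these degrees to at most $2$, by power series estimates and a finite computer check. Then they treat the degrees $1$ and $2$ through four successive finite differences.
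\end{enumerate}

We give a short proof of all of these results at once, including the uniqueness statements of \cite{BO,BBOV}.

\begin{theorem}\label{thm:main}
Conjecture \ref{conj:dim} holds over every algebraically closed field. Moreover, if $(n,d,r)\neq(3,4,2)$, then $\sigma_r(\Xlin)$ is the only irreducible component of $\sigma_r(\Xred)$ of maximal dimension.
\end{theorem}

\begin{corollary}\label{cor:main}
For all $d\geq2$ and $n\geq1$, a general form in $\calS_d$ has the same strength and slice rank.
\end{corollary}

We start from the bound of \cite{BBOV}, which we obtain by a direct count of fiber dimensions. The new ingredient is Lemma \ref{lemma:reflection}. If $a_i=\deg(g_i)$, it rewrites the bound as a sum $\sum_w\varphi(w)$ over the box $0\leq w_i<a_i$, where the function $\varphi$ \textit{does not depend on the $a_i$}. Slice decompositions correspond to the box $\{0\}$. So there is nothing left to optimize, and we only need to know the sign of $\varphi$. This is easy to find: away from the origin and the unit vectors, $\varphi(w)$ is one binomial coefficient minus at most three smaller ones.

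\subsection*{Structure of the paper}
Section \ref{sec:slice} recalls the classical estimate for $\sigma_r(\Xlin)$. Section \ref{sec:strength} contains the parameter count and the reflection. Theorem \ref{thm:main} is deduced in Section \ref{sec:main} from Lemma \ref{lemma:key} on the sign of $\varphi$, whose proof occupies Section \ref{sec:key}.

\section{Forms of bounded slice rank}\label{sec:slice}

For a tuple of integers $a=(a_1,\ldots,a_r)$ with $1\leq a_i\leq d/2$, consider the map
\[
\Psi_a\colon\prod_{i=1}^r\calS_{a_i}\times\prod_{i=1}^r\calS_{d-a_i}\to\calS_d,\qquad(g,h)\mapsto g_1h_1+\ldots+g_rh_r.
\]
The closure of its image is the cone over an irreducible variety $J_a\subseteq\bbP(\calS_d)$. By \eqref{eq:decomposition}, we have
\[
\sigma_r(\Xred)=\bigcup_aJ_a\qquad\text{and}\qquad\sigma_r(\Xlin)=J_{(1,\ldots,1)}.
\]
Codimensions of these varieties are taken in $\bbP(\calS_d)$.

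\begin{notation}
For $1\leq r\leq n$, put $m:=n-r$ and
\[
p(k):=\begin{cases}\binom{m+k}{m}&\text{if }k\geq0,\\0&\text{if }k<0,\end{cases}
\qquad\qquad c:=p(d)-r(m+1).
\]
Thus $p$ is the Hilbert function of $R:=\Bbbk[x_0,\ldots,x_m]$.
\end{notation}

The next statement is classical. Both \cite{BO} and \cite{BBOV} take it from the theorem of Hochster and Laksov \cite[Theorem 1]{HL}. For completeness, we include a proof adapted from Debarre and Manivel \cite[Section 2]{DM}.

\begin{proposition}\label{prop:slice}
If $d\geq3$ and $r\leq n$, then $\codim\sigma_r(\Xlin)\leq\max(c,0)$.
\end{proposition}
\begin{proof}
For $g=(x_{m+1},\ldots,x_n)$ and $h\in R_{d-1}^r$, the differential of $\Psi_{(1,\ldots,1)}$ at $(g,h)$ has cokernel $(\calS/(g,h))_d=(R/(h))_d$. Its rank is at most the dimension of the image of $\Psi_{(1,\ldots,1)}$, so we need one $h$ with $\dim(R/(h))_d\leq\max(c,0)$. The dual of $(R/(h))_d$ is the fiber over $h$ of
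\[
W:=\{(h,\lambda)\in R_{d-1}^r\times R_d^*\mid\lambda(R_1h_i)=0\text{ for all }i\}.
\]
Each $\lambda$ defines a pairing $R_1\times R_{d-1}\to\Bbbk$, say of rank $t$. The kernel $K\subseteq R_1$ of this pairing has codimension $t$, and $\lambda$ factors through $(R/(K))_d$. Hence the $\lambda$ of rank $t$ form a set of dimension at most $t(m+1-t)+\binom{t+d-1}{d}$. Each of them imposes $rt$ independent linear conditions on $h$. So the fiber of $W$ over a general $h$ has dimension at most the largest value of
\[
\psi(t):=t(m+1-t)+\binom{t+d-1}{d}-rt,\qquad t=0,\ldots,m+1.
\]
This sequence is convex, since $\psi(t+1)-2\psi(t)+\psi(t-1)=\binom{t+d-2}{d-2}-2\geq d-3\geq0$ for $t\geq1$. Its largest value is therefore $\psi(0)=0$ or $\psi(m+1)=c$.
\end{proof}

\section{Forms of bounded strength and Hilbert functions}\label{sec:strength}

Let $r\leq n$ and fix $a$ as above. The regular sequences form a dense open subset $U\subseteq\prod_i\calS_{a_i}$. For $g\in U$, the Hilbert function $H$ of $\calS/(g)$ is independent of $g$, and is given by
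\begin{equation}\label{eq:hilbert}
\sum_{k\geq0}H(k)t^k=\frac{\prod_{i=1}^r(1-t^{a_i})}{(1-t)^{n+1}}=\frac{\prod_{i=1}^r(1+t+\ldots+t^{a_i-1})}{(1-t)^{m+1}}.
\end{equation}
In characteristic zero, the following bound is due to Ballico, Bik, Oneto and Ventura \cite[Section 2]{BBOV}.

\begin{lemma}\label{lemma:count}
We have $\codim J_a\geq H(d)-\sum_{i=1}^rH(a_i)$.
\end{lemma}
\begin{proof}
The set $Z:=\{(g,f)\in U\times\calS_d\mid f\in(g)\}$ is a vector bundle of rank $\dim\calS_d-H(d)$ over $U$, and its projection to $\calS_d$ is dense in the cone over $J_a$. Let $(g,f)\in Z$. If the entries of $g'\in U$ lie in the ideal $(g)$, then $(g')=(g)$, because the two ideals have the same Hilbert function. So the fiber of $Z$ over $f$ contains a nonempty open subset of $\prod_i(g)_{a_i}$, a vector space of dimension $\dim U-\sum_iH(a_i)$. Hence the cone over $J_a$ has dimension at most $\dim\calS_d-H(d)+\sum_iH(a_i)$.
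\end{proof}

\begin{notation}
Let $e_1,\ldots,e_r$ be the unit vectors of $\bbZ^r$. For $w\in\bbZ_{\geq0}^r$, put $|w|:=w_1+\ldots+w_r$ and
\[
\varphi(w):=p(d-|w|)-\sum_{i=1}^rp(2w_i+1-|w|).
\]
In particular, $\varphi(0)=c$. Let $B_a$ be the box $\{w\in\bbZ^r\mid0\leq w_i<a_i\text{ for all }i\}$.
\end{notation}

\begin{lemma}\label{lemma:reflection}
We have $H(d)-\sum_{i=1}^rH(a_i)=\sum_{w\in B_a}\varphi(w)$.
\end{lemma}
\begin{proof}
By \eqref{eq:hilbert}, we have $H(k)=\sum_{w\in B_a}p(k-|w|)$ for all $k$. The reflection $w_i\mapsto a_i-1-w_i$ in the $i$-th coordinate permutes $B_a$ and turns $a_i-|w|$ into $2w_i+1-|w|$. Hence
\[
H(d)=\sum_{w\in B_a}p(d-|w|)\qquad\text{and}\qquad H(a_i)=\sum_{w\in B_a}p(2w_i+1-|w|).\qedhere
\]
\end{proof}

\begin{example}
For sextic surfaces and $r=2$, that is, for $(n,d,r)=(3,6,2)$, the values of $\varphi$ are
\[
\begin{array}{c|rrr}
&w_2=0&w_2=1&w_2=2\\\hline
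w_1=0&3&2&1\\
w_1=1&2&1&0\\
w_1=2&1&0&-1
\end{array}
\]
Summing over upper left rectangles, we find that the sextics containing a line, a conic, a plane cubic or a complete intersection of two quadrics have codimension at least $3$, $5$, $6$ or $8$, respectively.\exampleend
\end{example}

\section{Proof of the main results}\label{sec:main}

The entry $-1$ in the example illustrates the only way in which $\varphi$ can be negative when $c>0$.

\begin{lemma}\label{lemma:key}
Suppose that $d\geq4$, $r\leq n$ and $c>0$. Let $w\in\bbZ_{\geq0}^r$ satisfy $2w_i+2\leq d$ for all $i$.
\begin{enumerate}
\item If $|w|=1$, then $\varphi(w)\geq0$, and the inequality is strict unless $(n,d,r)=(3,4,2)$.
\item If $|w|\geq2$, then $\varphi(w)\geq0$, except that $\varphi(w)=-1$ when $m=1$, $d$ is even and $w=(d/2-1)(e_i+e_j)$ for some $i\neq j$.
\end{enumerate}
\end{lemma}

We postpone its proof to Section \ref{sec:key}. Note that $c=1-r\leq0$ when $m=0$. Note also that
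\begin{equation}\label{eq:curves}
\text{if $m=1$ and $c>0$, then $p(k)=k+1$ for $k\geq0$, and $2r\leq d$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Both claims are clear if $d\leq3$, where $\Xred=\Xlin$, or if $\sigma_r(\Xlin)=\bbP(\calS_d)$. By Proposition \ref{prop:slice}, the latter holds when $r\leq n$ and $c\leq0$. This includes $r=n$, and hence covers all $r\geq n$. So assume that $d\geq4$, $r<n$ and $c>0$. Then $\codim\sigma_r(\Xlin)\leq c$. It suffices to show that $\codim J_a\geq c$ for every $a\neq(1,\ldots,1)$, with strict inequality if $(n,d,r)\neq(3,4,2)$.

Lemmas \ref{lemma:count} and \ref{lemma:reflection} give
\begin{equation}\label{eq:sum}
\codim J_a\geq c+\sum_{w\in B_a,\ |w|=1}\varphi(w)+\sum_{w\in B_a,\ |w|\geq2}\varphi(w),
\end{equation}
and Lemma \ref{lemma:key} applies to every term, since $2w_i+2\leq2a_i\leq d$.

Suppose that $(n,d,r)\neq(3,4,2)$. The first sum in \eqref{eq:sum} is nonempty, hence positive. A negative term in the second sum equals $-1$ and has $m=1$ and $w=(d/2-1)(e_i+e_j)$. In that case $d\geq6$, because $d=4$ would force $r=2$ and $n=3$ by \eqref{eq:curves}. The box then also contains $e_i+e_j$, and $\varphi(e_i+e_j)=d-5\geq1$ makes up for the negative term of the pair $\{i,j\}$. So the second sum is nonnegative, and $\codim J_a>c$.

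Finally, let $(n,d,r)=(3,4,2)$, so that $c=1$. If $a\neq(2,2)$, then the second sum is empty and \eqref{eq:sum} gives $\codim J_a\geq1$. Up to a sign in one entry, the map $\Psi_{(2,2)}$ is the determinant on the $40$-dimensional space of $2\times2$ matrices of quadrics. It is invariant under the $6$-dimensional group $\mathrm{SL}_2\times\mathrm{SL}_2$, which acts with finite stabilizer on any matrix with linearly independent entries. So its image has dimension at most $34<35=\dim\calS_4$, and $\codim J_{(2,2)}\geq1$ as well.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The forms of strength $\leq r$ make up a constructible set. So a general form has strength $\leq r$ exactly when $\sigma_r(\Xred)=\bbP(\calS_d)$. In the same way, it has slice rank $\leq r$ exactly when $\sigma_r(\Xlin)=\bbP(\calS_d)$. These conditions are equivalent by Theorem \ref{thm:main}.
\end{proof}

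\section{Proof of the key inequality}\label{sec:key}

Since $c>0$, we have $m\geq1$. So $p$ is strictly increasing on $\bbZ_{\geq0}$.

\begin{proof}[Proof of Lemma \ref{lemma:key}(1)]
Here $\varphi(w)=p(d-1)-p(2)-(r-1)$. If $m=1$, then \eqref{eq:curves} gives $\varphi(w)=d-2-r\geq d/2-2\geq0$, and $\varphi(w)=0$ only for $d=4$, $r=2$ and $n=3$. If $m\geq2$, then $c>0$ and $(d-2)(m-1)\geq2$ give
\[
r<\frac{p(d)}{m+1}=\frac{m+d}{d(m+1)}\,p(d-1)\leq\frac{p(d-1)}{2}.
\]
Hence $\varphi(w)>p(d-1)/2-p(2)+1\geq p(3)/2-p(2)+1$. The last expression equals $5-6+1=0$ for $m=2$, and it is positive for $m\geq3$ because $p(3)=\frac{m+3}{3}\,p(2)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:key}(2)]
By symmetry, we may assume that $w_1\geq\ldots\geq w_r$. Put $b_i:=2w_i+1-|w|$, and let $s$ be the number of indices with $b_i\geq0$. Then
\[
\varphi(w)=p(d-|w|)-p(b_1)-\ldots-p(b_s),
\]
and the hypothesis $2w_1+2\leq d$ says that $d-|w|>b_1$. In particular, $\varphi(w)\geq0$ if $s\leq1$.

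Let $s=2$. If $b_2=0$, then $\varphi(w)\geq p(b_1+1)-p(b_1)-1\geq0$. Otherwise,
\[
2\leq b_1+b_2=2-2(|w|-w_1-w_2)
\]
forces $b_1=b_2=1$ and $w=(u,u,0,\ldots,0)$. So $\varphi(w)=p(d-2u)-2(m+1)$, where $d-2u\geq2$. For $m\geq2$, this is nonnegative because $p(2)=(m+1)(m+2)/2$. For $m=1$, it equals $d-2u-3$, which is $-1$ if $u=d/2-1$ and nonnegative otherwise.

Let $s\geq3$. Then $w_3\geq1$, because $b_3\geq0$ and $|w|\geq2$. Also $0\leq b_1+b_2+b_3\leq3-|w|$. Hence $w=(1,1,1,0,\ldots,0)$ and $\varphi(w)=p(d-3)-3$. For $m\geq2$, we have $p(d-3)\geq p(1)\geq3$. For $m=1$, we have $p(d-3)=d-2\geq2r-2\geq4$ by \eqref{eq:curves}. So $\varphi(w)\geq0$.
\end{proof}

\begin{remark}
For $d\geq5$, part (1) of Lemma \ref{lemma:key} also appears, with a different proof, as the inequality $B_{\ell_1,0}>0$ in \cite[Section 3.2]{BBOV}. The triple $(3,4,2)$, where it fails to be strict, is a true exception to the uniqueness in Theorem \ref{thm:main}: there $J_{(1,1)}$, $J_{(1,2)}$ and $J_{(2,2)}$ are all hypersurfaces \cite[Section 5]{BO}.\remarkend
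\end{remark}

\end{document}
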